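\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[The distortion spectrum]{The distortion spectrum of a free group automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kapovich's theorem that the
ratios $\|\phi(w)\|/\|w\|$ of cyclically reduced lengths, for an
automorphism $\phi$ of a free group, are exactly the rational points
of a closed interval with computable positive rational endpoints. The
proof rests on one letter count, for products of two elements with
disjoint axes. It realizes every intermediate ratio by an explicit word
of the form $u^m(uv)^Nv^n$.
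\end{abstract}

\maketitle

\section{Introduction}

Fix a basis $a_1,\dots,a_k$ of a free group $F$, where $k\ge 2$, and
write $\|w\|$ for the cyclically reduced length of $w\in F$. The
\emph{conjugacy distortion spectrum} of $\phi\in Aut(F)$ is the set
\[
I(\phi):=\Big\{\frac{\|\phi(w)\|}{\|w\|}: w\in F,\ w\ne 1\Big\}.
\]
Kapovich~\cite{Ka} determined the shape of this set. Our purpose is to
give an elementary proof of his theorem, which we state with explicit
endpoints. Put
\[
\nu(\phi):=\frac12\max_{1\le i,j\le k}\|\phi(a_ia_j)\|,
\]
where $i=j$ is allowed.

\begin{theor}\label{A}
Every $\phi\in Aut(F)$ satisfies
\[
I(\phi)=\Big[\frac{1}{\nu(\phi^{-1})},\ \nu(\phi)\Big]\cap\mathbb Q .
\]
The two endpoints are positive rational numbers, they belong to
$I(\phi)$, and there is an algorithm that computes them from $\phi$.
\end{theor}

The proof in \cite{Ka} has three main steps. It expresses
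$\|\phi(w)\|$ as a linear function of the numbers of occurrences in $w$
of all words of a certain large length. It studies the polyhedron of
possible frequencies of these words. Finally, it uses Euler circuits to
realize suitable rational points of this polyhedron by cyclic words.
The method is recast in terms of geodesic currents in \cite{Ka1}.

We need none of these steps, and we do not use the bounded cancellation
lemma. Suppose that $\|uv\|>\|u\|+\|v\|$. Then $u$ and $v$ have disjoint
axes in the Cayley tree, and the cyclic length of $u^m(uv)^Nv^n$ is a
homogeneous linear function of $m,N,n$. By conjugating $v$ we can make
$\|uv\|$ as large as we please. This forces $\|\phi(u)\phi(v)\|$ to be
large as well, so the same formula applies to $\phi(u)$ and $\phi(v)$.
Realizing a prescribed ratio then amounts to solving one linear
equation in integers.

The description of the endpoints is not new. That the maximal ratio is
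attained on a word of length at most two is a special case of a result
of Francaviglia and Martino~\cite[Proposition~3.15]{FM}, which builds on
a theorem of White about optimal Lipschitz maps. It also follows from
the formula of Breuillard and Fujiwara~\cite{BF} for the joint minimal
displacement of isometries of a tree. In Proposition~\ref{max} we give
in full the Helly-type argument behind that formula, which goes back to
Serre's fixed point lemma~\cite{Se}. The length formula for two elements
with disjoint axes is classical \cite[1.5]{CM}, and we reprove it too.

These results say nothing about the values between the endpoints.
Cantrell, Reyes and Sert~\cite{CRS} prove convexity of limit sets of
length ratios in much greater generality, but convexity of a limit set
does not decide which values are attained. Our contribution is the
direct proof, in Proposition~\ref{mid}, that all intermediate rational
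values are attained. We have not found this argument in the literature.
The other results of \cite{Ka}, on the frequency space itself and on
hyperbolic automorphisms, are neither used nor reproved here.

\section{Axes and cyclic lengths}

\begin{conv}
Elements of $F$ are identified with reduced words, and $|w|$ is the
length of $w$. Let $\Gamma$ be the Cayley tree of $F$, viewed as a metric
space $(\Gamma,d)$ whose edges are unit intervals. The group $F$ acts on
$\Gamma$ on the left by isometries.

A nontrivial $g\in F$ translates a line $L_g\subseteq\Gamma$, its
\emph{axis}, by the distance $\|g\|$. If $g$ is cyclically reduced, then
$L_g$ is the line through $1$ that reads $\dots ggg\dots$. In general
$L_{sgs^{-1}}=sL_g$. If $p\in\Gamma$ and $q$ is the point of $L_g$ nearest
to $p$, then the path through $p,q,gq,gp$ does not backtrack. Hence
\[
d(p,gp)=\|g\|+2d(p,L_g). \tag{$\dag$}
\]
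In particular $\|g\|\le d(p,gp)$ for all $p$, and $g$ is cyclically
reduced exactly when $1\in L_g$. In that case the two edges of $L_g$ at
$1$ read the first letters of $g$ and $g^{-1}$.
\end{conv}

\begin{lem}\label{axes}
Let $g,h\in F$ be nontrivial.
\begin{enumerate}
\item If $L_g$ meets $L_h$, then $\|gh\|\le\|g\|+\|h\|$.
\item If $L_g$ and $L_h$ are disjoint, then
$\|gh\|=\|g\|+\|h\|+2d(L_g,L_h)$, and for all integers $m,n\ge0$ and
$N\ge1$ we have
\[
\|g^m(gh)^Nh^n\|=m\|g\|+N\|gh\|+n\|h\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $p$ lies on both axes, then
\[
\|gh\|\le d(p,ghp)\le d(p,gp)+d(p,hp)=\|g\|+\|h\|.
\]

(2) Conjugate $g$ and $h$ by the same element so that the shortest
segment from $L_g$ to $L_h$ starts at the vertex $1$. It ends at a vertex
$z\ne1$, and both $g$ and $h_0:=z^{-1}hz$ are cyclically reduced. The
segment shares no edge with either axis. Thus the first letter of $z$
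differs from the first letters of $g^{\pm1}$, and the first letter of
$z^{-1}$ differs from the first letters of $h_0^{\pm1}$. Consequently
every word
\[
g^{i_1}\,z\,h_0^{j_1}\,z^{-1}\ \cdots\ g^{i_N}\,z\,h_0^{j_N}\,z^{-1}
\]
with all $i_s,j_s\ge1$ is cyclically reduced as written. Both $gh$ and
$g^m(gh)^Nh^n$ have this form, and counting letters gives the two
formulas.
\end{proof}

\section{The extremal distortion factors}

\begin{prop}\label{max}
For all $\phi\in Aut(F)$ and $w\in F$ we have
$\|\phi(w)\|\le\nu(\phi)\|w\|$.
\end{prop}

\begin{proof}
Write $\nu=\nu(\phi)$ and $g_i=\phi(a_i)$. Then $\|g_ig_j\|\le2\nu$ for
all $i,j$, and taking $j=i$ shows that $r_i:=(\nu-\|g_i\|)/2\ge0$. By
$(\dag)$, the set
\[
B_i:=\{p\in\Gamma: d(p,g_ip)\le\nu\}
\]
is the closed $r_i$-neighborhood of $L_{g_i}$, so it is a closed subtree.
Any two of these subtrees meet. Indeed, if $L_{g_i}$ and $L_{g_j}$ are
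disjoint, then Lemma~\ref{axes}(2) gives
\[
d(L_{g_i},L_{g_j})=\tfrac12\big(\|g_ig_j\|-\|g_i\|-\|g_j\|\big)\le r_i+r_j .
\]

It follows that all the $B_i$ have a common point. To see this, let $p_j$
be the point of $B_j$ nearest to $1$, and let $p=p_i$ be one of
$p_1,\dots,p_k$ that is farthest from $1$. For any $j$ and any
$q\in B_i\cap B_j$, both $p_j$ and $p$ lie on $[1,q]$, and hence
$p\in[p_j,q]\subseteq B_j$.

Each $g_j^{\pm1}$ therefore moves $p$ by at most $\nu$. We may assume
that $w$ is cyclically reduced, and the triangle inequality then gives
$\|\phi(w)\|\le d(p,\phi(w)p)\le\nu|w|=\nu\|w\|$.
\end{proof}

Applying the proposition to $\phi^{-1}$ as well, we obtain
\[
\frac{\|w\|}{\nu(\phi^{-1})}\le\|\phi(w)\|\le\nu(\phi)\|w\|
\quad\text{for all } w\in F. \tag{$\ddag$}
\]

\section{Realizing the intermediate values}

\begin{prop}\label{mid}
Let $\phi\in Aut(F)$. Every rational number lying strictly between two
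elements of $I(\phi)$ belongs to $I(\phi)$.
\end{prop}

\begin{proof}
Write the given number as $P/Q$ with positive integers $P,Q$, and put
\[
f(w):=Q\|\phi(w)\|-P\|w\|\in\mathbb Z .
\]
By assumption there are cyclically reduced words $u,v_0$ with
$f(u)<0<f(v_0)$. We must find $w\ne1$ with $f(w)=0$.

Choose a letter $x$ that differs from the first letters of $u^{\pm1}$.
Then choose a letter $y$ that differs from $x$ and from the first letters
of $v_0^{\pm1}$. This is possible because there are $2k\ge4$ letters. For
$t\ge1$ put $v:=x^ty^{-1}v_0\,yx^{-t}$. The word
$uv=u\,x^ty^{-1}v_0\,yx^{-t}$ is cyclically reduced as written, so
$\|uv\|\to\infty$ as $t\to\infty$. By $(\ddag)$ we also have
$\|\phi(uv)\|\to\infty$. On the other hand, $\|v\|$ and $\|\phi(v)\|$ do
not depend on $t$. Fix $t$ so large that
\[
\|uv\|>\|u\|+\|v\| \quad\text{and}\quad
\|\phi(u)\phi(v)\|>\|\phi(u)\|+\|\phi(v)\| .
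\]
By Lemma~\ref{axes}(1), the elements $u,v$ have disjoint axes, and so do
$\phi(u),\phi(v)$. Apply Lemma~\ref{axes}(2) to both pairs. For
$m,n\ge0$ and $N\ge1$, the element $w=u^m(uv)^Nv^n$ is nontrivial and
satisfies
\[
f(w)=m\,f(u)+N f(uv)+n\,f(v).
\]
Since $f(u)<0<f(v)$, we may take
\[
(m,N,n)=
\begin{cases}
\big(f(uv),\,-f(u),\,0\big)&\text{if } f(uv)\ge0,\\
\big(0,\,f(v),\,-f(uv)\big)&\text{if } f(uv)<0.
\end{cases}
\]
In both cases $f(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By $(\ddag)$, the set $I(\phi)\subseteq\mathbb Q$ lies in the stated
interval. Since $\|a_ia_j\|=2$, the right endpoint is attained at some
$w=a_ia_j$, and the left endpoint at some $w=\phi^{-1}(a_ia_j)$. By
Proposition~\ref{mid}, every rational number between them is attained.

The numbers $2\nu(\phi)$ and $2\nu(\phi^{-1})$ are positive integers.
Given the words $\phi(a_i)$, we can find the words $\phi^{-1}(a_i)$, for
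instance by enumerating $F$. We then compute both integers by cyclically
reducing the $2k^2$ words $\phi^{\pm1}(a_ia_j)$.
\end{proof}

\begin{exmp}
Define $\phi\in Aut(F(a,b))$ by $\phi(a)=a$ and $\phi(b)=ba$. Then
$\nu(\phi)=\nu(\phi^{-1})=2$, so $I(\phi)=[\frac12,2]\cap\mathbb Q$. The
endpoints are attained at $u=ba^{-1}$ and $v=a^{-1}ba$. Here
$\|uv\|=\|\phi(uv)\|=5$, while
$\|u\|+\|v\|=\|\phi(u)\|+\|\phi(v)\|=3$. Hence $w=u^m(uv)^Nv^n$ satisfies
\[
\frac{\|\phi(w)\|}{\|w\|}=\frac{m+5N+2n}{2m+5N+n}.
\]
For instance, $w=uv^6$ has ratio $15/10=3/2$.
\end{exmp}

\end{document}
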